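# Linear-Size Translations between Petri Games and Control Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distributed synthesis with causal memory is studied in two game models: control games on Zielonka's asynchronous automata, and Petri games on Petri nets. Beutner, Finkbeiner, and Hecking-Harbusch translated each model into the other so that winning strategies correspond up to weak bisimulation. Their translations are exponential, cover only Petri games whose transitions preserve the number of tokens, and restrict the strategies of the resulting game.

We show that for safety objectives all three limitations can be removed. Every safety game of either type, including every unbounded Petri game, is equivalent to a game of linear size with twelve players that is both a Petri game and a control game. For reachability, control games and 1-bounded Petri games also have translations of linear size. An arbitrary reachability Petri game $G$ has an equivalent control game exactly if the branching $\beta$ of its winning strategies is finite, and the optimal size then lies between $\beta$ and $O(|G|+\beta)$. We also determine how many players a polynomial translation needs in the worst case. None of the results restricts the strategies.

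## 1 Introduction

A synthesis problem asks for an implementation that meets an objective whatever its environment does. In the distributed version, the implementation consists of several processes, each of which knows only part of the execution. Under *causal memory* [7], processes learn nothing about each other while they run independently, and they share all they know whenever they synchronize.

**Control Games and Petri Games.** Control games [8] are played on asynchronous automata [12] whose actions are controllable or uncontrollable. Petri games [6] are played on Petri nets whose places belong to the system or to the environment. Decidable classes include control games on acyclic architectures [8] and bounded Petri games with one environment player [6] or one system player [5]. Gimbert [9] proved that control games with six processes are undecidable. Hannibal [10] proved the same for safety Petri games with six tokens, and decidability for up to four.

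Beutner, Finkbeiner, and Hecking-Harbusch [2] connected the two models. They call two games *strategy-equivalent* if every winning strategy of either game is weakly bisimilar to a winning strategy of the other. They translate concurrency-preserving reachability Petri games into control games, and safety control games into Petri games. Both translations keep the number of players and are exponential, because a player stores the set of moves it allows, its *commitment set*, in its state.

Both equivalences in [2] come with assumptions. In the first, controllers may allow only one commitment set at a time. In the second, strategies must be deterministic and must always commit; the variant that enforces commitment preserves only the winner. The exponential lower bounds of [2] assume an equal number of players and, for safety, the absence of infinite internal computations. Later work quotes the exponential blow-up [4, 10], and the reduction of Adsul and Jain to a third model [1] again stores sets of actions in states.

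**Translations.** We use the equivalence of [2] with no assumption on strategies. Each of our target games can be read both as a Petri game and as a control game, so one construction serves both directions. Let $|G|$ be the length of the description of $G$.

- Every safety game $G$ has an equivalent game of size $O(|G|)$ with twelve players (Theorem 7). The net of a Petri game need not be bounded.
- A reachability game has an equivalent reachability control game if and only if its branching $\beta$ is finite. Size $O(|G|+\beta)$ is sufficient and size $\beta$ is necessary, for each individual game (Theorems 8 and 9). This is linear for control games and 1-bounded Petri games. For 2-bounded games $\beta$ can be exponential, and for unbounded games it can be infinite (Theorem 10).
- For reachability games with $k$ actions, or with $k$ transitions in a 1-bounded net, polynomial size takes $\Theta(k/\log k)$ players in the worst case. The lower bound also applies to safety if infinite internal computations are excluded (Theorem 11).

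Our translations do not preserve the communication architecture. For transferring decidable classes, those of [2] remain the right tool.

We do not store commitments. Instead, we force the players to fix one whole strategy of the original game at the start, and we let the game run an interpreter on it. Two known ideas enter. From Gimbert's undecidability proof [9], adapted to safety by Hannibal [10], we take the idea of letting two groups of three processes run concurrently and checking adjacent positions of both runs, so that a constraint propagates along a diagonal. From cryptography we take the cut-and-choose principle. What is new is their combination into a memory that can be tested again and again while the play continues, and whose content cannot depend on the tests.

## 2 Examples

Consider a Petri game with one token on a system place and two outgoing transitions $a$ and $b$, after which the game ends. All places are winning. A strategy offers some subset of $\{a,b\}$. In a translation by commitment sets, a controller may allow both the commitment $\{a\}$ and the commitment $\{b\}$. An internal step then decides which of $a$ and $b$ remains possible. No strategy of the Petri game behaves like this.

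One may instead give each transition its own process, with a controllable internal action that switches the transition on. This avoids the exponential blow-up but creates another problem. The scheduler now decides whether $b$ is switched on before $a$ fires. When the processes next synchronize, the controller learns the outcome and can base later decisions on it, although the original game offers no such information. A translation for unrestricted strategies must make information of this kind useless.

The following protocol does so for a single bit. There are three agents, one *old* and two *fresh*. In each round, both fresh agents privately announce a bit. The environment picks one of them, and the system loses if its bit differs from that of the old agent. The other fresh agent becomes the old agent of the next round, and the two compared agents start afresh.

Neither fresh agent knows whether it will be picked, so both must announce the old bit. The bit therefore never changes, whatever the agents learn about earlier rounds. In Sec. 6 we apply this protocol to infinite sequences, which no local state could hold.

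## 3 Background

We follow the definitions of [2].

### 3.1 Control Games

An *asynchronous automaton* has finitely many processes, each with finitely many local states and an initial state, and finitely many actions. An action $a$ has a nonempty set $\mathit{dom}(a)$ of processes and updates their local states by a partial function. A *play* is a finite sequence of actions executable from the initial state.

Swapping adjacent actions with disjoint domains generates an equivalence on plays, whose classes are *traces*. The *view* $\mathit{view}_p(u)$ of process $p$ is the shortest prefix of the trace of $u$ that contains all actions of $p$. The *causal past* of an occurrence of an action is the shortest prefix containing it.

A *control game* declares some actions controllable and marks some local states as bad (for safety) or winning (for reachability). A *controller* assigns to each process and each of its views a set of allowed controllable actions. A play *respects* the controller if each controllable action $a$ in it is allowed by all $p\in\mathit{dom}(a)$ at their current views. Such plays are closed under prefixes and under trace equivalence.

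### 3.2 Petri Games

A *Petri game* is a finite Petri net whose places are divided into system and environment places, some of them marked bad or winning. Markings and arcs are multisets, and preconditions are nonempty. The net is *$k$-bounded* if no reachable marking has more than $k$ tokens on a place. It is *concurrency-preserving* if every transition produces as many tokens as it consumes.

We call the places and transitions of the unfolding [3] *conditions* and *events*, and write $\lambda$ for their labelling by nodes of the net. A *strategy* is a branching process with *justified refusal*: if $C$ is a set of concurrent conditions of the strategy with $\lambda[C]=\mathit{pre}(t)$, then either the $t$-event with precondition $C$ is present, or some system condition in $C$ is consumed by no $t$-event of the strategy.

### 3.3 Policies

The following vocabulary covers both models.

- In a control game, a *decision* is a triple of a process, a view, and a controllable action. A *history* is a play.
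- In a Petri game, a *decision* is a pair $(c,t)$ of a system condition and a transition. A *history* is a finite firing sequence of the unfolding.

A *policy* is a set $X$ of decisions. For control games this is just a controller. In a Petri game, $X$ allows an event $e$ if $(c,\lambda(e))\in X$ for all system conditions $c\in\mathit{pre}(e)$. The histories consisting of allowed steps form a finitely branching tree $T(X)$. For Petri games, these trees are exactly the trees of firing sequences of strategies (Appendix A).

A history in $T(X)$ is *faulty* in the following cases.

- *Safety:* it ends with a bad place or state occupied, or it is a leaf although the underlying net or automaton can still move.
- *Reachability:* it is a leaf and some token or process is not on a winning place or state.
- *If deterministic Petri strategies are required:* in addition, if two allowed events enabled after it share a system condition.

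A policy is *winning* if $T(X)$ has no faulty history and, for reachability, is finite. By König's lemma this agrees with [2].

## 4 Game Equivalence

Every transition or action carries an observable label or the internal label $\tau$. As in [2], everything in the game to be translated is observable and labelled by its own name. The target game may contain internal steps and several copies of a label.

A *weak bisimulation* relates states of labelled transition systems so that, in both directions, an observable step $a$ is matched by a sequence $\tau^*a\tau^*$ and a $\tau$-step by a sequence $\tau^*$, leading again to related states. We write $\approx$ for weak bisimilarity, which is an equivalence relation.

**Definition 1** ([2, Sec. 4]). The *behaviors* of a game are the labelled trees $T(X)$ of its winning policies. Two games are *strategy-equivalent* if every behavior of either game is weakly bisimilar to a behavior of the other.

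We measure an input game $G$ by the length $|G|$ of an explicit binary description. The *size* of a target game is its number of places and transitions, or of local states and actions. Its *players* are its tokens or processes. In our targets each transition involves at most nine players, so the size hides no large transition tables.

**Definition 2.** A Petri game is *simple* if its places are partitioned into *slices* such that:

1. each slice initially holds one token;
2. each transition takes one token from, and returns one token to, each slice it touches;
3. a transition that leaves a system place touches only one slice.

Slices are taken from [2]. A simple game can also be read as a control game. The slices are the processes, the transitions are the actions, and an action is controllable if it leaves a system place.

**Lemma 3.** The two readings of a simple game have the same behaviors.

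The proof is in Appendix A.

## 5 Translating Games to Stack Machines

The first half of our translation is sequential. It produces a machine that receives a policy as input, checks that it is winning, and executes it.

### 5.1 Construction

**Stack Machines.** Let $\Gamma=\{0,1,\square,\#,\diamond\}$. A *row* is a word ${\vdash}x_1\cdots x_N{\dashv}$ with $N\ge1$, or an infinite word ${\vdash}x_1x_2\cdots$, where $x_i\in\Gamma^2$. We write $w(i)$ for the letter at position $i$, so $w(0)={\vdash}$.

The two components of the letters form two stacks, whose tops are given by $w(1)$. An *operation* pushes a letter onto one stack or pops one stack. Finite rows keep their length: a push drops the bottom letter of the stack, and a pop inserts $\diamond$ at the bottom.

**Definition 4.** A *stack machine* $M$ is a labelled net as in Definition 2 without system places. One slice, the *master*, is touched by every transition. The master has places $\mathit{accept}$ and $\mathit{fail}$ and a set of *instruction places*, which includes its initial place. No transition leaves any of these places. Each instruction place $q$ has an operation $\mathit{op}_q$ and a function $\mathit{next}_q$ from $\Gamma^2$ to places of the master.

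A *configuration* consists of a marking and a row $w$. Transitions fire as usual and leave $w$ unchanged. If the master is on an instruction place $q$, there is a $\tau$-step that replaces $w$ by $w'=\mathit{op}_q(w)$ and moves the master to $\mathit{next}_q(w'(1))$. Let $M(w)$ be the system reachable from the initial marking with row $w$.

A *safety machine* accepts an infinite row $w$ if $M(w)$ never reaches $\mathit{fail}$. A *reachability machine* accepts a finite row $w$ if every maximal path of $M(w)$ is finite and ends with the master on $\mathit{accept}$. The behaviors of $M$ are the systems $M(w)$ for accepted $w$, so Definition 1 extends to machines.

**Programs.** We code decisions by positive integers and read the initial content of the first stack as a policy $X$: decision $i$ belongs to $X$ if the $i$-th letter is $1$. With two stacks, the instruction places can simulate a Turing machine with oracle $X$. Such a machine can compute the children of a history in $T(X)$ and decide whether it is faulty. Our programs never push $\diamond$, and every instruction jumps to $\mathit{fail}$ if a top letter is $\diamond$.

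For safety, the machine consists of the master alone. It keeps a history $h$, initially empty.

- **(S1)** If $h$ is faulty, go to $\mathit{fail}$. Otherwise compute its children $h_1,\dots,h_k$ and their labels $a_1,\dots,a_k$. If $k=0$, go to $\mathit{accept}$. Otherwise set $i:=1$.
- **(S2)** Go to a place $\mathit{offer}_{a_i}$ with two outgoing transitions. One is labelled $a_i$; after it, set $h:=h_i$ and go to (S1). The other is internal; after it, set $i:=(i\bmod k)+1$ and repeat (S2).

For reachability the internal loop in (S2) is not permitted, so all alternatives must be offered at once. Let $\beta_a(G)$ be the supremum, over all winning policies $X$ and all $h\in T(X)$, of the number of bisimilarity classes among the $a$-children of $h$. The *branching* of $G$ is
$$\beta(G)=\sum_a\beta_a(G).$$

Suppose we are given integers $d_a\ge\beta_a(G)$ with sum $d$, and some $m\ge1$. A *slot* is a pair $(a,j)$ with $1\le j\le d_a$. We distribute the slots evenly over $m$ further slices. The place of such a slice records which of its slots are *on*. Initially none is, and the master can toggle a slot by an internal transition.

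- **(R0)** Generate $T(X)$ breadth-first, and go to $\mathit{fail}$ on finding a faulty history. Once the tree is complete, compute the bisimilarity classes of its nodes. Let $h$ be the root.
- **(R1)** If $h$ is a leaf, go to $\mathit{accept}$. Otherwise select, for each label $a$, representatives $h_{a,1},\dots,h_{a,k_a}$ of the classes of its $a$-children. Switch on the slots $(a,j)$ with $j\le k_a$, in a fixed order.
- **(R2)** Go to a place $\mathit{offer}$. For each slot $(a,j)$ that is on, one transition labelled $a$ is enabled there. After it, switch the slots off, set $h:=h_{a,j}$, and go to (R1).

### 5.2 Correctness

The machine accepts only if $X$ is winning. Its internal steps never change the current history, and its observable steps move to children of that history. This gives the following result, proved in Appendix B.

**Theorem 5.** Every safety game $G$ is strategy-equivalent to a safety machine with one slice and size $O(|G|)$. Every reachability game $G$ with bounds $d_a$ as above is strategy-equivalent to a reachability machine with $1+m$ slices and size $O(|G|+m+d\,2^{\lceil d/m\rceil})$.

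## 6 Translating Stack Machines to Games

We now replace the stacks by eleven finite-state players. The row is never stored. It exists only in the answers that a controller would give if it were asked.

### 6.1 Construction

**Players.** We keep the slices and transitions of $M$ and give the master a new place $\mathit{wait}_q$ for each instruction place $q$. We add two *referees* $R^0,R^1$ and three *agents* $A\in\{0,1,2\}$. Agent $A$ consists of a *head* $H_A$ and two *probes* $P_A^0,P_A^1$.

A head spells out a row and loads the letter at position $i$ into probe $i\bmod2$. It remembers the parity $b$ of the last position loaded and the letter $y$ at position 1, where $y=\bot$ until that letter is loaded. The places of a probe are $\mathit{off}$, $\mathit{empty}$, and the letters in $\Gamma^2\cup\{\vdash,\dashv\}$.

To *activate* an agent is to move its head from $\mathit{off}$ to $\mathit{ask}(0,\bot)$, its probe 0 from $\mathit{off}$ to $\vdash$, and its probe 1 from $\mathit{off}$ to $\mathit{empty}$. Initially agent 0 has just been activated, all slices of the other agents are on $\mathit{off}$, and both referees are on $\mathit{idle}(0)$.

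**Transitions.** All new transitions are internal. The index $o$ denotes the old agent and $f$ a fresh one.

1. **Call.** The master moves from $q$ to $\mathit{wait}_q$, both referees move from $\mathit{idle}(o)$ to $\mathit{ready}(o)$, and both agents other than $o$ are activated.
2. **Pick.** For $f\ne o$, both referees move from $\mathit{ready}(o)$ to $\mathit{test}(o,f)$.
3. **Choose.** A head moves from $\mathit{ask}(b,y)$ to $\mathit{hold}(b,y,x)$, for $x\in\Gamma^2$. For a reachability machine, $x={\dashv}$ is also possible if $y\ne\bot$.
4. **Load.** A head on $\mathit{hold}(b,y,x)$ synchronizes with its probe $1-b$, which must not be on $\mathit{off}$. The probe moves to $x$. The head moves to $\mathit{ask}(1-b,y')$, or to $\mathit{done}(1-b,y')$ if $x={\dashv}$. Here $y'=x$ if $y=\bot$, and $y'=y$ otherwise.
5. **Stop.** If $y\ne\bot$, a head moves from $\mathit{hold}(b,y,x)$ to $\mathit{done}(b,y)$.
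6. **Grab.** Referee $R^b$ on $\mathit{test}(o,f)$ synchronizes with $P_o^b$ on a letter $x$ and $P_f^b$ on a letter $z$. It moves to $\mathit{judge}(o,f,x,z)$, and both probes move to $\mathit{off}$.
7. **Claim.** A referee moves from $\mathit{judge}(o,f,x,z)$ to $\mathit{said}(o,f,x,z,c)$, for $c\in\{0,1\}$.
8. **Return.** This requires the master on $\mathit{wait}_q$, each $R^b$ on some $\mathit{said}(o,f,x_b,z_b,c_b)$, $H_o$ on some $\mathit{done}(b_o,y_o)$, and $H_f$ on some $\mathit{done}(b_f,y_f)$. Both heads move to $\mathit{off}$. Both referees move to $\mathit{idle}(g)$, where $g$ is the third agent. The master moves to $\mathit{next}_q(y_f)$ if the checks below hold, and to $\mathit{fail}$ otherwise.

The system places are those named $\mathit{ask}$ and $\mathit{judge}$, so only Choose and Claim are controllable. The game is simple. For safety, $\mathit{fail}$ is the only bad place. For reachability, the winning places are $\mathit{accept}$ and all places outside the master.

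**Checks.** The claim $c=1$ is meant to say that the two grabbed letters come from the same position. A *window* of an operation $\mathit{op}$ is a tuple $(w(n-1),w(n),w'(n-1),w'(n))$, where $w$ is a row, $w'=\mathit{op}(w)$, and $n\ge1$ is a position of $w$. The checks are:

- **(C1)** If $x_0=z_0={\vdash}$, then $c_0=1$.
- **(C2)** If $b_o=b_f$, then $c_0=c_1$.
- **(C3)** If $b_o=b_f=b$ and $c_0=c_1=1$, then $(x_{1-b},x_b,z_{1-b},z_b)$ is a window of $\mathit{op}_q$.

**Size.** Since $\Gamma$ is fixed, each instruction place contributes a constant number of places and transitions. All other new parts have constant size.

### 6.2 Correctness

A referee that grabs position $i$ of both agents cannot tell whether the other referee holds position $i-1$ or position $i+1$. Hence (C1) and (C2) force the claim 1 along the whole diagonal. Then (C3) forces the fresh row to be the result of applying the operation to the old row.

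A fresh head chooses its letters without knowing the pick. So the agent that is not picked also holds the correct row, and it serves as the reference in the next round. Like the challenge transitions of [2, Sec. 6.3], Stop turns a refusal to answer into a global deadlock. Here it only ends a test, and so does not affect the observable behavior.

Appendix C turns this outline into a proof of the following.

**Theorem 6.** Every stack machine with $s$ slices is strategy-equivalent to a simple game with the same type of objective, $s+11$ players, and linear size. This holds whether or not the strategies of the game must be deterministic.

### 6.3 The Translations

Combining Theorems 5 and 6 gives our main results. By Lemma 3, each is a translation into Petri games and into control games at once.

**Theorem 7.** Every safety control game and every safety Petri game $G$, bounded or not, is strategy-equivalent to a simple safety game with twelve players and size $O(|G|)$. This game can be computed in polynomial time.

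**Theorem 8.** Let $G$ be a reachability game of either type with $\beta=\beta(G)<\infty$, and let $m\ge1$. Then $G$ is strategy-equivalent to a simple reachability game with $12+m$ players and size
$$O\big(|G|+m+\beta\,2^{\lceil\beta/m\rceil}\big).$$
In particular, $m=\max(\beta,1)$ gives size $O(|G|+\beta)$.

Any upper bounds on the $\beta_a$ can be used in their place, and the construction then takes time polynomial in the size bound. In control games and 1-bounded Petri games, a history has at most one child per label. Thus $\beta_a\le1$, and the translation is linear.

If all reachable markings have at most $K$ tokens, then $\beta_t\le\binom{K}{|\mathit{pre}(t)|}$, because an event is determined by its label and its precondition. So every bounded Petri game has a translation, whether or not it is concurrency-preserving.

### 6.4 Lower Bounds

Call a game *divergence-free* if none of its behaviors contains an infinite sequence of consecutive $\tau$-steps. Every reachability game is divergence-free. Our first bound holds for each individual game and any number of players.

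**Theorem 9.** Every divergence-free control game that is strategy-equivalent to $G$ has at least $\beta(G)$ actions.

With Theorem 8, it follows that a reachability game has a strategy-equivalent reachability control game if and only if its branching is finite. The branching can be large as soon as a place may hold two tokens.

**Theorem 10.**

1. For every $k$, there is a 2-bounded, concurrency-preserving reachability Petri game with $O(k)$ nodes and arcs and with branching at least $2^k$.
2. There is a reachability Petri game with three places, three transitions, and infinite branching.

The last bound concerns the number of players. Its proof adapts the argument of [2, Sec. 5.4], in which controllable actions are withdrawn from a winning controller.

**Theorem 11.** For either objective and every $k$, there is a simple game $E_k$ with $k+1$ transitions and $2k+2$ places such that the following holds. Every strategy-equivalent, divergence-free game of either type with at most $m$ players has at least $2^{k/m}-1$ places or local states.

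For reachability, polynomial size therefore requires $\Omega(k/\log k)$ players. By Theorem 8, $O(k/\log k)$ players suffice whenever $\beta=O(k)$. For safety, the bound shows that Theorem 7 would be false for divergence-free targets. The proofs are in Appendix D.

## 7 New Translatable Classes

Theorem 5 uses only two properties of a game model. Decisions can be coded by numbers. Moreover, one oracle Turing machine, given the game and a history, lists the finitely many children of the history and decides whether it is faulty. The following models also have these properties:

- *action-based* control games [11], in which an action is allowed on the basis of the joint causal past of its processes;
- control games in which each controller sees only the actions of its own process;
- Petri games with a list of bad markings, as considered in [4].

The relation between the first model and Petri games was raised as a question in [2].

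**Corollary 12.** Every safety game in these three models is strategy-equivalent to a simple safety game with twelve players and linear size. Every reachability game in the first two models is strategy-equivalent to a simple reachability game of linear size.

## 8 Conclusion

Up to strategy-equivalence, safety Petri games and safety control games are equally expressive and translate into each other at linear cost. Twelve players already have the full power of both models. For reachability, the branching of winning strategies decides whether a translation exists and how large it has to be.

Some questions remain open. A computable translation as in Theorem 7 cannot use only four players, since such games are decidable and safety games in general are not [10]. The least possible number thus lies between five and twelve. Our controllers compare unbounded positions, so finite memory is not preserved. We also do not know whether every bounded safety game has a divergence-free translation, of any size, when strategies are unrestricted.

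## References

1. B. Adsul and N. Jain. Non-deterministic asynchronous automata games and their undecidability. arXiv:2410.04420, 2024.
2. R. Beutner, B. Finkbeiner, and J. Hecking-Harbusch. Translating asynchronous games for distributed synthesis. *CONCUR*, 2019. Full version: arXiv:1907.00829.
3. J. Engelfriet. Branching processes of Petri nets. *Acta Informatica* 28, 1991.
4. B. Finkbeiner, M. Gieseking, J. Hecking-Harbusch, and E.-R. Olderog. Global winning conditions in synthesis of distributed systems with causal memory. *CSL*, 2022. arXiv:2107.09280.
5. B. Finkbeiner and P. Gölz. Synthesis in distributed environments. *FSTTCS*, 2017.
6. B. Finkbeiner and E.-R. Olderog. Petri games: Synthesis of distributed systems with causal memory. *Information and Computation* 253, 2017.
7. P. Gastin, B. Lerman, and M. Zeitoun. Distributed games with causal memory are decidable for series-parallel systems. *FSTTCS*, 2004.
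8. B. Genest, H. Gimbert, A. Muscholl, and I. Walukiewicz. Asynchronous games over tree architectures. *ICALP*, 2013.
9. H. Gimbert. Distributed asynchronous games with causal memory are undecidable. *Logical Methods in Computer Science* 18(3), 2022.
10. P. Hannibal. (Un)Decidability bounds of the synthesis problem for Petri games. *GandALF*, 2023. arXiv:2310.01000.
11. A. Muscholl, I. Walukiewicz, and M. Zeitoun. A look at the control of asynchronous automata. In *Perspectives in Concurrency Theory*, Universities Press, 2009.
12. W. Zielonka. Notes on finite asynchronous automata. *RAIRO Theoretical Informatics and Applications* 21, 1987.

## A Preliminaries

**Policies and Strategies.** Let $X$ be a policy of a Petri game. The events occurring in $T(X)$, their postconditions, and the initial conditions form a branching process. Any finite set $C$ of concurrent conditions in it is marked after some history in $T(X)$. If $\lambda[C]=\mathit{pre}(t)$ and the $t$-event on $C$ is missing, then $(c,t)\notin X$ for some system condition $c\in C$. Hence no $t$-event consumes $c$, and justified refusal holds.

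Conversely, given a strategy $\sigma$, let $X$ contain $(c,t)$ if some $t$-event of $\sigma$ consumes $c$. All events of $\sigma$ are allowed by $X$. By justified refusal, every allowed event whose precondition lies in $\sigma$ belongs to $\sigma$. So $T(X)$ is the tree of firing sequences of $\sigma$. This tree is bisimilar to the graph of reachable markings of $\sigma$, which is the system used in [2].

**Proof of Lemma 3.** A simple game is 1-bounded, so the histories of both readings are just the firing sequences of the net. Let $c_p(u)$ be the condition of slice $p$ after $u$. We claim that
$$c_p(u)=c_p(u')\iff \mathit{view}_p(u)=\mathit{view}_p(u').$$

We use induction on $|u|+|u'|$. Deleting a last transition that does not touch $p$ changes neither side. If one sequence is empty, both sides say that the other does not touch $p$.

Otherwise $u=vt$ and $u'=v't'$, where $t$ and $t'$ touch $p$. An event is determined by its label and precondition, so the left side holds iff $t=t'$ and $c_r(v)=c_r(v')$ for all $r\in\mathit{dom}(t)$. The view $\mathit{view}_p(vt)$ is $t$ appended to the least upper bound of the views $\mathit{view}_r(v)$ with $r\in\mathit{dom}(t)$, and it determines these views. So the right side holds iff $t=t'$ and these views agree for $v$ and $v'$. The induction hypothesis gives the claim.

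A controllable transition touches only one slice. Hence decisions of the two readings correspond, and corresponding policies have the same tree and the same faulty histories. ∎

## B Translating Games to Stack Machines

**Proof of Theorem 5.**

*Implementation and size.* We write conditions as finite terms over the net and views as their least linearizations. Decisions then have computable codes, and numbers that code no decision are ignored. The computations in (S1)–(R2) are those of a deterministic Turing machine with oracle $X$ and tape alphabet $\{0,1,\square\}$. This machine does not depend on $G$.

The stack machine first pushes $\#$ onto both stacks and keeps the tape above these separators in the usual way. To fetch the next bit of $X$, it moves the tape to the second stack, pops $\#$ and one input letter from the first, pushes $\#$ again, and restores the tape. Fetched bits are recorded on the tape. All this takes a constant number of instruction places.

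Writing the description of $G$ onto the tape takes $O(|G|)$ further places, and writing the $d_a$ in unary takes $O(|G|+d)$. To jump to the $j$-th of $s$ places, the program writes $j$ in unary and runs through a chain of $s$ pop instructions. A chain of pushes does the converse. The interface to the offers and toggles therefore costs $O(|G|+d)$ places. Each of the $m$ slot slices has at most $2^{\lceil d/m\rceil}$ places. Each slot needs at most two transitions per place of its slice. This gives the stated sizes.

*Infinite rows without $\diamond$.* Let $w$ be such a row and $X$ its policy. The simulation is then exact.

The safety program can reach every history none of whose proper prefixes is faulty. So it avoids $\mathit{fail}$ iff $X$ is winning. The reachability program completes (R0) iff $X$ is winning. In that case $k_a\le d_a$ always holds, and every maximal path ends in $\mathit{accept}$ because $T(X)$ is finite.

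Let $X$ be winning. Assign to each configuration the history selected by the last observable step, or the root if there was none. Internal steps preserve this history, and an observable step $a$ leads to one of its $a$-children. Conversely, from any configuration assigned $h$, every $a$-child of $h$ is reached by a sequence $\tau^*a$. This holds exactly in the safety program and up to bisimilarity in the reachability program. Relating each configuration to all nodes bisimilar to its history therefore shows $M(w)\approx T(X)$.

*Arbitrary rows.* Given a row $w$, let $\hat w$ be the infinite row obtained by replacing each $\diamond$ by $0$ and padding with zeros. Apply the same operations to both rows. By induction, every stack entry obtained from $w$ is either $\diamond$ or equal to the corresponding entry obtained from $\hat w$.

If $w$ is accepted, no instruction sees $\diamond$, so $M(w)$ and $M(\hat w)$ have the same paths. The policy $X$ of $\hat w$ is therefore winning, and $M(w)\approx T(X)$.

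Conversely, let $X$ be winning and let $w$ be an infinite row without $\diamond$ that codes it. For safety, $w$ is accepted. For reachability, the paths of $M(w)$ have length at most some $L$, by König's lemma. Truncate $w$ to $N=L+1$ letters. A $\diamond$ enters at position $N$ and rises by at most one position per instruction, so it never reaches the top. The truncated row has the same paths as $w$ and is accepted. ∎

## C Translating Stack Machines to Games

By Lemma 3, we may read the game of Sec. 6.1 as a control game. Once a controller is fixed, *play* means a play that respects it. A play is *final* if it cannot be extended.

### C.1 Rounds

A *round* lasts from a call to the next return. By induction on the play, the following holds. Between rounds, the referees are on some $\mathit{idle}(o)$ and the slices of the two other agents are on $\mathit{off}$. Agent $o$ was activated by the previous call, or initially if there was none. Since then, it has been touched only by its own Choose, Load, and Stop steps. In particular, the call is enabled whenever the master is on an instruction place.

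A grabbed probe stays on $\mathit{off}$ until the next activation, so it takes part in no further load. This gives the key fact about information.

**(V)** From its activation until the return that switches it off, the view of a head consists of the causal past of the activation and its own Choose, Load, and Stop steps.

Under a winning controller the master never reaches $\mathit{fail}$. For reachability, this holds because such a play would extend to a final play with the master still on $\mathit{fail}$. We say that a controller *never refuses* if it allows some transition at every system place that is reached.

**Lemma 13.** Let a controller be winning or never refuse. Then every play in which the master waits can be extended by internal steps to a return.

*Proof.* Extend the play until a return occurs or no step is possible, never using Load when the same head can Stop instead. Each head makes at most four more steps, and there are at most one pick, two grabs, and two claims. So the extension is finite. Suppose it contains no return. Then it is a final play.

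A reachability-winning controller has no final play with the master on $\mathit{wait}_q$. In the remaining cases no token is on a system place, because every system place has an enabled local transition, and the controller either avoids deadlocks or never refuses.

Since the play is final, some pick $(o,f)$ has occurred. The heads of $o$ and $f$ are not on $\mathit{hold}$ places: Stop is enabled if $y\neq\bot$, and Load is enabled if $y=\bot$, since probe 1 is then on $\mathit{empty}$. So both heads are on $\mathit{done}$ places, and all four of their probes have received a letter. Hence both grabs have occurred, and so have both claims. A return is now enabled, a contradiction. ∎

Consequently, after a pick $(o,f)$, a winning controller allows some transition whenever a referee, $H_o$, or $H_f$ is on a system place. The return needs that player to move, and its view does not change until it does.

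Given a row $w_0$ and a play whose calls are made from $q_1,q_2,\dots$, put $w_r=\mathit{op}_{q_r}(w_{r-1})$. A controller is *faithful* to $w_0$ if it satisfies the conclusion of Lemma 13 and, in every play and for every $r$, the $r$-th return passes the checks and has $y_f=w_r(1)$.

For a play $u$ with $r$ returns, let $\kappa(u)$ be the following configuration of $M$. Its row is $w_r$. Its marking is that of the slices of $M$ after $u$, with $\mathit{wait}_q$ read as $q$.

**Lemma 14.** If a controller is faithful to $w_0$, then the graph of $\kappa$ is a weak bisimulation between its tree of plays and $M(w_0)$. Every step of $M(w_0)$ is matched by a nonempty sequence of steps.

*Proof.* The transitions of $M$ are uncontrollable and touch the master, and none leaves an instruction place or a waiting place. So they are enabled after $u$ exactly if they are enabled in $\kappa(u)$, and they have the same effect on both sides.

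By faithfulness, a return performs the instruction step of $\kappa(u)$. All other new transitions are internal and leave $\kappa$ unchanged. Conversely, an instruction step of $\kappa(u)$ is matched by the call, if it has not yet occurred, followed by internal steps up to the return. ∎

### C.2 Translating Rows to Controllers

**Lemma 15.** For every accepted row $w_0$, there is a winning controller that is faithful to $w_0$ and allows exactly one transition at every system place that is reached.

*Proof.* Consider a head activated by the $r$-th call, where $r=0$ stands for the initial activation. All calls involve the master, so by (V) the view of this head contains exactly the first $r$ calls. It therefore determines $w_r$. After $i$ loads, let the head allow only the letter $w_r(i+1)$.

The view of $R^b$ after its grab determines the positions $i_b$ and $j_b$ of the letters taken from $o$ and $f$. Let it claim 1 if $i_b=j_b$, and 0 otherwise. This controller never refuses, so Lemma 13 applies.

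At the $r$-th return, $o$ has spelled a prefix of $w_{r-1}$ and $f$ a prefix of $w_r$. In particular $y_f=w_r(1)$. Let $n_o,n_f\ge1$ be their numbers of loads. Then
$$\{i_0,i_1\}=\{n_o-1,n_o\},\qquad \{j_0,j_1\}=\{n_f-1,n_f\},\qquad i_b\equiv j_b\equiv b \pmod 2 .$$

Check (C1) holds because $\vdash$ occurs only at position 0. If $b_o=b_f$, then $i_b-j_b=n_o-n_f$ for both $b$, which gives (C2). If in addition the claims are 1, then $n_o=n_f$, which gives (C3). So the controller is faithful.

For safety, $\mathit{fail}$ is unreachable by Lemma 14. In a final play no token is on a system place, so the underlying automaton cannot move either. The controller is winning.

For reachability, an infinite play would contain only finitely many returns and transitions of $M$, because $M(w_0)$ has no infinite path. It would thus contain finitely many rounds and activations. Each of these contributes finitely many steps, since the rows are finite. So there is no infinite play. In a final play $u$, the configuration $\kappa(u)$ has no successor by Lemma 14, so the master is on $\mathit{accept}$. ∎

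### C.3 Translating Controllers to Rows

Fix an arbitrary winning controller. It may allow several transitions at a system place.

An *activation* is a pair $(u,A)$, where $u$ is a play ending with a call that activates $A$, or the pair $(\epsilon,0)$. A *walk* of $(u,A)$ is a finite or infinite sequence of Choose–Load pairs of $A$ that the controller permits directly after $u$. The walk *spells* $\vdash$ followed by the loaded letters. It is *complete* if it is infinite or ends by loading $\dashv$. By (V), steps that do not touch the slices of $A$ have no influence on which walks are permitted.

**Lemma 16.** Every finite walk extends to a complete walk. A complete walk spells a row, which is infinite for safety and finite for reachability.

*Proof.* Let $v$ be an incomplete walk of $(u,A)$. If $u\ne\epsilon$, extend $u$ by the pick that selects $A$ and then by $v$. If $u=\epsilon$, play the first call, any pick, and then $v$.

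In both cases the head of $A$ is on an $\mathit{ask}$ place and is needed for the return. By Lemma 13, some Choose is allowed. The following Load is enabled because no grab has occurred in this round. So $v$ can be prolonged, and repeating this yields a complete walk.

For safety, $\dashv$ cannot be chosen. For reachability, there are no infinite plays. In neither case can $\dashv$ be the first letter loaded. ∎

**Lemma 17.** Let $w,w'$ be rows. Suppose that $(w(n-1),w(n),w'(n-1),w'(n))$ is a window of $\mathit{op}$ for every common position $n\ge1$. Then $w'=\mathit{op}(w)$.

*Proof.* In a window, the second entry is $\dashv$ iff the fourth is. So $w$ and $w'$ have the same length. For a push, the first two entries of a window determine the fourth. For a pop, they determine the third. In both cases this fixes every letter of $w'$ between the end markers as the corresponding letter of $\mathit{op}(w)$. ∎

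**Lemma 18.** Let the play $u$ end with a call from $q$ with old agent $o$. Suppose some complete walk of the latest activation of $o$ spells $w$. Then, for both $f\ne o$, every complete walk of $(u,f)$ spells $\mathit{op}_q(w)$.

*Proof.* Since its activation, $o$ has been touched only by its own steps, and these touch no other slices. Commute them to the end of $u$ and delete them. The resulting play $u'$ ends with the same call, with the same causal past. After $u'$, neither $o$ nor $f$ has moved since its activation. By (V), the given walk of $o$ and any complete walk of $(u,f)$ can be played independently after $u'$. Let the latter spell $w'$.

Let $n\ge1$ be a position of both $w$ and $w'$. Extend $u'$ by:

1. the pick $(o,f)$;
2. the first $n$ pairs of both walks;
3. for each of the two heads not yet on a $\mathit{done}$ place, the next Choose of its walk and a Stop;
4. both grabs.

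For $i\in\{n-1,n\}$, referee $R^{i\bmod2}$ now holds the letters $w(i)$ and $w'(i)$. Its view consists of the causal past of the pick, the first $i$ pairs of both walks, and its own grab. Later steps of the heads are not in this view, since they did not touch the two probes it grabbed. Hence the view depends only on $i$: it is the same for $n=i$ and for $n=i+1$.

Let $K_i$ be the set of claims allowed at this view. It is nonempty by Lemma 13. For any $c\in K_{n-1}$ and $c'\in K_n$, the play continues with these two claims and a return, in which $b_o=b_f=n\bmod2$. The controller is winning, so this return passes the checks.

For $n=1$, check (C1) gives $K_0=\{1\}$. Check (C2) then gives $K_n=\{1\}$ for every common position $n$, by induction. So (C3) applies at every common position $n\ge1$, and Lemma 17 yields $w'=\mathit{op}_q(w)$. ∎

**Lemma 19.** Every winning controller is faithful to an accepted row.

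*Proof.* By Lemma 16, some complete walk of $(\epsilon,0)$ spells a row $w_0$. We claim that, in every play, all complete walks of both agents activated by the $r$-th call spell $w_r$.

The old agent of that call has a complete walk spelling $w_{r-1}$. For $r=1$ this is the choice of $w_0$. For $r>1$ it follows from Lemma 16 and the induction hypothesis, because this agent was activated by call $r-1$. Lemma 18 now proves the claim.

At the $r$-th return, $y_f$ is the letter of the first Choose–Load pair of an agent activated by the $r$-th call. By (V) this pair is a walk, and by Lemma 16 it extends to a complete one. So $y_f=w_r(1)$. The checks pass because the controller is winning, and Lemma 13 applies. Thus the controller is faithful to $w_0$.

By Lemma 14, every path of $M(w_0)$ is realized in the game, and an infinite path gives an infinite play. For safety, it follows that $M(w_0)$ avoids $\mathit{fail}$. For reachability, it follows that $M(w_0)$ has no infinite path. If a configuration has no successor, take a play that realizes it and extend it to a final play. The master cannot move in this extension, so it is on $\mathit{accept}$. Hence $w_0$ is accepted. ∎

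**Proof of Theorem 6.** Lemmas 14, 15, and 19 give strategy-equivalence. The controllers of Lemma 15 are deterministic when read as Petri game strategies, and Lemma 19 covers all winning strategies. So the equivalence holds with or without the requirement of determinism. The size and the number of players are clear from Sec. 6.1. ∎

## D Lower Bounds

**Proof of Theorem 9.** Let $X$ be winning for $G$, and let $h\in T(X)$ have pairwise non-bisimilar $a$-children $h_1,\dots,h_k$. Take a behavior of the control game that is bisimilar to $T(X)$, and in it a node $u\approx h$.

The tree $T(X)$ has no $\tau$-steps. So if a node is bisimilar to a node of $T(X)$, its $\tau$-steps stay within its bisimilarity class. By divergence-freeness, we may therefore assume that $u$ has no $\tau$-child.

The step from $h$ to $h_i$ is then matched by an $a$-step from $u$ to some $u_i$, followed by $\tau$-steps to some $u_i'\approx h_i$. The step to $u_i$ is itself matched by a step of $h$, so $u_i$ is bisimilar to a node of $T(X)$. Hence $u_i\approx u_i'\approx h_i$.

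The $u_i$ are thus distinct children of $u$, and they are reached by $k$ distinct actions labelled $a$. Taking the supremum and summing over $a$ proves the bound. ∎

**Proof of Theorem 10.** In both games all places are winning. The policies below are deterministic and have finite trees, so they are winning.

(1) Take environment places $e_1,\dots,e_k$ with two tokens each, and empty system places $p_1,\dots,p_k$. A transition $t$ moves one token from every $e_i$ to $p_i$. A transition $c_i$ takes a token from $p_i$ and puts it back.

Let a condition on $p_i$ allow $c_i$ exactly if it was produced by a $t$-event that consumed the first of the two initial conditions on $e_i$. The root has $2^k$ children labelled $t$. They enable pairwise different sets of transitions $c_i$, so $\beta_t\ge2^k$.

(2) Take a system place $g$ with one token, an environment place $e$, and a system place $p$. A transition $\mathit{spawn}$ takes the token from $g$, puts it back, and adds a token to $e$. A transition $t$ moves a token from $e$ to $p$, and $c$ loops on $p$.

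Given $k$, allow $\mathit{spawn}$ exactly $k$ times. Let the token created by the $i$-th spawn, which knows $i$ from its causal past, allow $c$ exactly $i$ times. After $k$ spawns there are $k$ children labelled $t$. The $i$-th of them admits the sequence $c^i$ but not $c^{i+1}$. Hence $\beta_t\ge k$ for all $k$. ∎

**Proof of Theorem 11.** The game $E_k$ has environment places $r,r'$ and $s_i,s_i'$ for $1\le i\le k$, with tokens on $r$ and on every $s_i$. Transition $a_i$ replaces $\{r,s_i\}$ by $\{r,s_i'\}$, and transition $\mathit{end}$ replaces $r$ by $r'$. All places are winning, or none is bad. The game has a single behavior: each $a_i$ can occur once, in any order, until $\mathit{end}$ occurs.

Let $H$ be strategy-equivalent to $E_k$ and divergence-free, and let $X$ be a winning policy of $H$. If $H$ is a Petri game, call a transition uncontrollable when its precondition contains no system place. Obtain $X'$ from $X$ by deleting all decisions that concern transitions or actions labelled by some $a_i$. Then $T(X')\subseteq T(X)$, and every node of $T(X')$ keeps its children labelled $\tau$ or $\mathit{end}$.

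We show that $X'$ is winning. A leaf of $T(X')$ has no child labelled $\tau$ or $\mathit{end}$ in $T(X)$. By bisimilarity with the behavior of $E_k$, the label $\mathit{end}$ has therefore already occurred. So the node has no $a_i$-child in $T(X)$ either, and it is a leaf of $T(X)$. Thus $T(X')$ has no new leaves, and hence no faulty history. It is finite if $T(X)$ is.

It follows that $T(X')$ is also bisimilar to the behavior of $E_k$. For $S\subseteq\{1,\dots,k\}$, choose a history in $T(X')$ whose observable labels are exactly the $a_i$ with $i\in S$, and which has no $\tau$-child. It exists by divergence-freeness, and it has an $a_i$-child iff $i\notin S$.

Under $X'$, an $a_i$-child exists iff an uncontrollable transition or action labelled $a_i$ is enabled in the underlying net or automaton. So the marking or global state reached by this history determines $S$, and $H$ reaches at least $2^k$ of them. With $s$ places or local states and at most $m$ tokens or processes, there are at most $(s+1)^m$. Hence $s\ge2^{k/m}-1$. ∎
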